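\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\hindex}[1]{\mathsf{h}(#1)}
\newcommand{\ALG}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Optimal Bounds for\\ Estimating H-Index in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{h-index} of an array of $n$ integers is the largest $h$ for which $h$ of the entries are at least $h$. Assadi and Nguyen (APPROX'22) showed that it can be approximated to within a factor $1\pm\eps$, with probability $1-\delta$, in time
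\[
O\left(\frac{n\cdot\ln(1/\delta)}{\eps^2\cdot h}\right),
\]
and that the dependence on each of the four parameters is optimal.

We give simpler proofs of both statements. The algorithm is a single stopping rule: for $k=\lceil 6\ln(2/\delta)/\eps^2\rceil$, sample entries until the first time $t$ at which $k$ of the samples are at least $kn/t$, and output $kn/t$. Its analysis is two applications of the Chernoff bound. The lower bound needs only Markov's inequality, the Cauchy--Schwarz inequality, and one algebraic identity.
\end{abstract}

\section{Introduction}

Hirsch~\cite{Hir05} proposed the $h$-index as a one-number summary of a publication record. The record is an integer array $A[1:n]$ whose entries are the citation counts of $n$ papers.

\begin{definition}
The \textbf{h-index} $\hindex{A}$ is the largest integer $h\ge 0$ such that $A[i]\ge h$ holds for at least $h$ indices $i$.
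\end{definition}

Computing $\hindex{A}$ exactly takes $O(n)$ time: clip the entries to $[0,n]$, count how often each value occurs, and scan the counts from the top. Assadi and Nguyen~\cite{AN22} determined how much time is saved by allowing randomization and approximation. This paper gives a new proof of their main result.

\begin{mdframed}
\begin{result}[\cite{AN22}]\label{res:main}
Given query access to $A[1:n]$ and $\eps,\delta\in(0,1)$, one can, with probability at least $1-\delta$, find a $(1\pm\eps)$-approximation of $\hindex{A}$ in time
\[
O\left(\min\left\{n,\ \frac{n\cdot\ln(2/\delta)}{\eps^2\cdot\hindex{A}}\right\}\right).
\]
For $\eps<1/4$ and $\delta<1/100$, this bound is asymptotically optimal in all parameters.
\end{result}
\end{mdframed}

We write $\ln(2/\delta)$ only so that the bound remains meaningful as $\delta\to1$. Theorems~\ref{thm:alg} and~\ref{thm:lower} state the two halves precisely. The paper~\cite{AN22} also applies its technique to triangle counting; we do not revisit that application.

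\subsection{Key Ideas and Earlier Work}

We compare each half with the proof in~\cite{AN22}, which is the only earlier proof we know of.

\paragraph{One stopping rule.}
The right sample size depends on the unknown $\hindex{A}$. For this reason, the algorithm of~\cite{AN22} has two stages. The first searches over geometrically decreasing thresholds, taking majority votes of a weak estimator whose asymmetric error guarantee makes the failure probabilities summable. The second takes the median of many runs of a strong estimator, each implemented by recursive median finding.

For estimating the bias of a coin, the classical answer to an unknown sample size is to toss the coin until it has shown $k$ heads. This is the inverse sampling of Haldane~\cite{Hal45}. See~\cite{DKLR00,Che07} for its $(\eps,\delta)$-guarantees, and~\cite{EGLM26} for a similar rule for triangles in random-order streams. The obstacle in our setting is that the coin is unknown too: ``heads'' should mean $A[i]\ge\hindex{A}$. Our observation is that the current estimate $kn/t$ can serve as the threshold. It decreases with $t$, so the number of samples that reach it never decreases. The whole run is then controlled by two binomial variables at two fixed times. No search, union bound over scales, amplification, or median finding is needed.

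\paragraph{Hard inputs of fixed weight.}
The lower bound of~\cite{AN22} uses two-valued arrays with independent entries. It combines Yao's principle, the chain rule for KL-divergence, a divergence bound for Bernoulli variables, and an extension of Pinsker's inequality. It also needs a concentration argument to control the $h$-index of the random array. This step requires $h=\Omega(\ln(1/\delta)/\eps^2)$, so smaller $h$ is treated by a change of parameters.

From~\cite{AN22} we keep the two-valued arrays and the idea of rejecting when the algorithm exceeds its budget. We fix the number of nonzero entries, so the $h$-index is known exactly and the concentration step disappears, together with its condition on $h$. A direct second-moment calculation then replaces the information-theoretic tools. Neither ingredient is new. The calculation is the standard $\chi^2$ method (cf.~\cite[Chapter~2]{Tsy09}), restricted to typical outcomes. Inputs of fixed weight are used in the appendix of~\cite{AGN23} to prove the constant-error lower bound for approximate counting. Earlier sampling lower bounds that are tight in both $\eps$ and $\delta$ appear in~\cite{CEG95,DKLR00}. Our proofs do not invoke any of these results.

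\section{Preliminaries}

\paragraph{Notation and model.}
Let $[n]:=\{1,\ldots,n\}$. A real number $\tilde h$ is a \emph{$(1\pm\eps)$-approximation} of $h$ if $|\tilde h-h|\le\eps h$. Reading an entry, drawing a uniform index from $[n]$, and performing an arithmetic operation each take constant time.

\paragraph{Basic probabilistic tools.}
Besides the inequalities of Markov and Cauchy--Schwarz, we use only the following.

\begin{proposition}[Chernoff bound; cf.~\cite{DP09}]\label{prop:chernoff}
Let $X$ be a binomial random variable, $\eps\in(0,1)$, and $\mu>0$.
\begin{itemize}
\item[$(i)$] If $\E[X]\le\mu$, then $\Pr(X\ge(1+\eps)\mu)\le\exp(-\eps^2\mu/3)$.
\item[$(ii)$] If $\E[X]\ge\mu$, then $\Pr(X\le(1-\eps)\mu)\le\exp(-\eps^2\mu/2)$.
\end{itemize}
\end{proposition}

\section{The Algorithm}

This section proves the first half of Result~\ref{res:main}.

\begin{theorem}\label{thm:alg}
There is an algorithm with the following guarantee for every integer array $A[1:n]$ and all $\eps,\delta\in(0,1)$. With probability at least $1-\delta$, it returns a $(1\pm\eps)$-approximation of $\hindex{A}$ within time
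\[
O\left(\min\left\{n,\ \frac{n\cdot\ln(2/\delta)}{\eps^2\cdot\hindex{A}}\right\}\right).
\]
\end{theorem}

We assume $\eps\le1/2$, which affects only the constant.

\subsection{The Estimator}

\begin{mdframed}
\texttt{stopping-rule}$(A[1:n],\eps,\delta)$.

\medskip\noindent
Let $k:=\lceil 6\ln(2/\delta)/\eps^2\rceil$. In round $t=1,2,\ldots$:
\begin{enumerate}
\item Draw a fresh uniform index $i\in[n]$ and set $a_t:=A[i]$.
\item Let $C_t$ be the number of $j\le t$ with $a_j\ge kn/t$.
\item If $C_t\ge k$, stop and return $\tilde h:=kn/t$.
\end{enumerate}
\end{mdframed}

The count $C_t$ does not have to be recomputed in every round.

\begin{lemma}\label{lem:time}
The first $T$ rounds can be carried out in $O(T)$ time.
\end{lemma}

\begin{proof}
Sample $j$ is counted from round $r_j:=\max\{j,\lceil kn/a_j\rceil\}$ onward, where $r_j:=\infty$ if $a_j\le0$. Let $W[r]$ be the number of samples drawn so far with $r_j=r$. In round $t$, it suffices to increment $W[r_t]$ and then set $C_t=C_{t-1}+W[t]$, starting from $C_0=0$.

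For $s=1,2,4,\ldots$, we keep only the cells $W[s],\ldots,W[2s-1]$ during rounds $s,\ldots,2s-1$, and skip increments to other cells. We build these cells from the stored samples at the start of round $s$, in $O(s)$ time. These costs sum to $O(T)$.
\end{proof}

\subsection{The Analysis}

Suppose $h:=\hindex{A}\ge1$. By definition, at least $h$ entries of $A$ are $\ge h$, and at most $h$ entries are $>h$.

Imagine that the sampling continues forever, so that $C_t$ is defined for every $t$. Let $\tau$ be the round in which the estimator stops. Each $C_t$ is binomial. Moreover $C_t\le C_{t+1}$, because a new round adds a sample and lowers the threshold. Hence
\begin{equation}\label{eq:monotone}
\tau\le t\quad\Longleftrightarrow\quad C_t\ge k.
\end{equation}
We apply this at the two times
\[
t_1:=\left\lfloor\frac{kn}{(1+\eps)h}\right\rfloor
\qquad\text{and}\qquad
t_2:=\left\lfloor\frac{kn}{(1-\eps)h}\right\rfloor,
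\]
which are positive since $k\ge2$ and $h\le n$.

\paragraph{Probability of overestimation.}
The threshold $kn/t_1$ exceeds $h$, so at most $h$ entries reach it. Thus $\E[C_{t_1}]\le t_1h/n\le k/(1+\eps)$. By~\eqref{eq:monotone} and Proposition~\ref{prop:chernoff}$(i)$ with $\mu=k/(1+\eps)\ge k/2$,
\[
\Pr(\tau\le t_1)=\Pr(C_{t_1}\ge k)\le\exp(-\eps^2k/6)\le\delta/2.
\]

\paragraph{Probability of underestimation.}
Now let $\mu:=(k-1)/(1-\eps)$. Since $h\le n$ and $\eps k\ge1$,
\[
\frac{t_2h}{n}\ \ge\ \frac{k}{1-\eps}-1\ \ge\ \mu\ \ge\ k.
\]
So the threshold $kn/t_2$ is at most $h$, and at least $h$ entries reach it. Thus $\E[C_{t_2}]\ge t_2h/n\ge\mu$. By~\eqref{eq:monotone} and Proposition~\ref{prop:chernoff}$(ii)$,
\[
\Pr(\tau>t_2)=\Pr(C_{t_2}\le k-1)\le\exp(-\eps^2k/2)\le\delta/2.
\]

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
With probability at least $1-\delta$ we have $t_1+1\le\tau\le t_2$. On this event, $\tilde h=kn/\tau$ lies between $(1-\eps)h$ and $(1+\eps)h$. On the same event, the running time is $O(t_2)=O(kn/h)$ by Lemma~\ref{lem:time}.

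Finally, alternate the steps of the estimator with those of the exact $O(n)$-time algorithm, and return the first answer produced. This gives the minimum with $n$. It also covers $\hindex{A}=0$, where the estimator never stops.
\end{proof}

\section{The Lower Bound}

We turn to the second half of Result~\ref{res:main}, which we prove separately for each value of the $h$-index.

\begin{theorem}\label{thm:lower}
Let $h\in[n]$, $\eps\in(0,1/4)$, and $\delta\in(0,1/100)$. Let $\ALG$ be an algorithm that, on every array $A[1:n]$, returns a $(1\pm\eps)$-approximation of $\hindex{A}$ with probability at least $1-\delta$. Suppose that whenever $\hindex{A}=h$, it does so within $q$ queries with probability at least $1-\delta$. Then
\[
q\ \ge\ \min\left\{\frac{n}{25},\ \frac{(n-h+1)\cdot\ln(1/\delta)}{256\,\eps^2\cdot h}\right\}.
\]
In particular, for every $h\le0.99\,n$,
\begin{equation}\label{eq:lower}
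q=\Omega\left(\min\left\{n,\ \frac{n\cdot\ln(1/\delta)}{\eps^2\cdot h}\right\}\right).
\end{equation}
\end{theorem}

\begin{remark}\upshape
The lower bound of~\cite{AN22} is~\eqref{eq:lower} with the range of $h$ left implicit. The hard instances there have $h$-index below $n/4$, so Theorem~\ref{thm:lower} covers a wider range. If the budget $q$ applies to all arrays with $h$-index in $[h/2,h]$, then~\eqref{eq:lower} holds for \emph{every} $h\in[n]$, by applying the theorem to $\lceil h/2\rceil$.

For the single value $h=n$, however,~\eqref{eq:lower} is false. Sample $\lceil\ln(2/\delta)/\eps\rceil$ entries and return $(1-\eps)n$ if all of them are at least $n$; otherwise run the algorithm of Theorem~\ref{thm:alg} with error $\delta/2$. The early answer is correct if at least $(1-\eps)n$ entries are $\ge n$, and on any other array it is given with probability at most $\delta/2$. When $\hindex{A}=n$, this takes only $O(\ln(1/\delta)/\eps)$ queries.
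\end{remark}

We first show that two similar urns are hard to tell apart, and then use $\ALG$ to tell them apart.

\subsection{Distinguishing Two Urns}

Consider two urns of $n$ bits each. The first contains $h$ ones and the second contains $h-d$ ones. For a bit string $x$, let $P(x)$ and $Q(x)$ be the probabilities that the draws without replacement from the first and the second urn, respectively, begin with $x$. A randomized test on $q$ draws is described by its acceptance probability $f:\{0,1\}^q\to[0,1]$.

\begin{lemma}\label{lem:urns}
Let $1\le d\le\lceil h/2\rceil$, $q\le n/25$, and $\delta\in(0,1/100)$. If a test $f$ satisfies $\sum_xP(x)f(x)\ge1-\delta$ and $\sum_xQ(x)f(x)\le\delta$, then
\[
q\ \ge\ \frac1\lambda\cdot\ln\frac1{4\delta},
\qquad\text{where}\quad
\lambda:=\frac{8d^2}{h(n-h+1)}.
\]
\end{lemma}

\begin{proof}
Call a string \emph{good} if it has at most $h/6$ ones and at most $(n-h)/6$ zeros. Let $G_t$ be the set of good strings of length $t$. In expectation, $q$ draws from the first urn contain $qh/n$ ones and $q(n-h)/n$ zeros. By Markov's inequality, each of the two limits is exceeded with probability at most $6q/n\le6/25$. (If $h=n$, no zero is ever drawn.) Therefore
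\begin{equation}\label{eq:first}
\sum_{x\in G_q}P(x)f(x)\ \ge\ 1-\delta-\frac{12}{25}\ \ge\ \frac12.
\end{equation}

We claim that, for $0\le t\le q$, the function $Q$ is positive on $G_t$ and
\begin{equation}\label{eq:second}
S_t:=\sum_{x\in G_t}\frac{P(x)^2}{Q(x)}\ \le\ (1+\lambda)^t.
\end{equation}
If $h=1$, this holds because $G_t\subseteq\{0^t\}$ and $Q(0^t)=1$. If $h\ge2$, then $d\le2h/3$, and we use induction starting from $S_0=1$.

Fix $x\in G_t$. After $x$ is drawn, the first urn has $a\ge5h/6$ ones and $b\ge5(n-h)/6$ zeros left. The second has $a-d\ge h/6$ ones and $b+d\ge5(n-h+1)/6$ zeros left. So both extensions $x1$ and $x0$ have positive probability under $Q$, and
\begin{align*}
\frac{P(x1)^2}{Q(x1)}+\frac{P(x0)^2}{Q(x0)}
&=\frac{P(x)^2}{Q(x)}\cdot\frac1{a+b}\left(\frac{a^2}{a-d}+\frac{b^2}{b+d}\right)\\
&=\frac{P(x)^2}{Q(x)}\cdot\left(1+\frac{d^2}{(a-d)(b+d)}\right)
\ \le\ \frac{P(x)^2}{Q(x)}\cdot(1+\lambda).
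\end{align*}
Every string in $G_{t+1}$ extends a string in $G_t$. Summing over $x$ gives $S_{t+1}\le(1+\lambda)S_t$, which proves~\eqref{eq:second}.

Now combine~\eqref{eq:first} and~\eqref{eq:second} by the Cauchy--Schwarz inequality, using $f^2\le f$:
\[
\frac14\ \le\ \Bigg(\sum_{x\in G_q}P(x)f(x)\Bigg)^2
\ \le\ S_q\cdot\sum_{x\in G_q}Q(x)f(x)^2
\ \le\ e^{\lambda q}\cdot\delta.
\]
Taking logarithms gives the lemma.
\end{proof}

\subsection{Reducing the Urn Problem to the H-Index Problem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $q$ is an integer and $q\le n/25$. Set $d:=\lfloor2\eps h\rfloor+1$. Since $2\eps h<h/2$, we have $d\le\lceil h/2\rceil$. Since $d>2\eps h$, we also have
\begin{equation}\label{eq:gap}
(1+\eps)(h-d)<(1+\eps)(1-2\eps)h<(1-\eps)h.
\end{equation}
Let $f(x)$ be the probability, over the coins of $\ALG$, that the following test accepts.

\begin{mdframed}
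\texttt{urn-test}$(x\in\{0,1\}^q)$.
\begin{enumerate}
\item Run $\ALG$, giving the value $n\cdot x_j$ to the $j$-th distinct position that it queries.
\item Reject if $\ALG$ asks for more than $q$ distinct positions.
\item Accept if $\ALG$ returns a value that is at least $(1-\eps)h$.
\end{enumerate}
\end{mdframed}

Let $A_w$ be a uniformly random array with $w$ entries equal to $n$ and all others equal to $0$. Then $\hindex{A_w}=w$. Whatever $\ALG$ has read so far, the unread entries of $A_w$ are in uniformly random order. So the new entries it reads, divided by $n$, are draws without replacement from an urn with $w$ ones. The test therefore simulates $\ALG$ on $A_h$ when $x$ comes from the first urn, and on $A_{h-d}$ when $x$ comes from the second.

In the first case, the test accepts with probability at least $1-\delta$ by hypothesis. In the second case,~\eqref{eq:gap} shows that it accepts only if $\ALG$ errs, which has probability at most $\delta$. Lemma~\ref{lem:urns} and the bound $\ln(1/(4\delta))\ge\frac12\ln(1/\delta)$ now give
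\[
q\ \ge\ \frac{h(n-h+1)\cdot\ln(1/\delta)}{16\,d^2}.
\]
Since $h(n-h+1)\ge n$ and $q\le n/25$, this rules out $d=1$. Hence $2\eps h\ge1$, and so $d\le4\eps h$. Substituting this bound on $d$ proves the theorem.
\end{proof}

\end{document}
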